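# Complexity of Punctured Torus Bundles With Monodromy $\begin{pmatrix}2&1\\1&1\end{pmatrix}^n$: an Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_n$ be the punctured torus bundle over $S^1$ with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^n$. We prove Anisov's equality $c(N_n)=2n$ for its complexity by counting Euler characteristics of three surfaces contained in an arbitrary spine. The proof needs neither hyperbolic geometry nor any structure theory of minimal spines or triangulations. It also gives $c(M_n)\ge 2n$ for the closed torus bundle $M_n$ with the same monodromy.

---

Matveev [8] measures a compact 3-manifold by the least number of vertices in its spines (Definition 2 below). Any spine bounds this complexity from above, and the difficulty lies in bounding it from below. For the manifolds $N_n$ this has been done in two ways. Anisov's argument [1] is brief but has substantial inputs: Matveev's theorem that minimal spines are special, the complete hyperbolic structure on $N_1$, the straightening of ideal triangulations, and the maximality of the volume of the regular ideal tetrahedron [10]. Jaco, Rubinstein, Spreer and Tillmann [5] treat all hyperbolic punctured torus bundles by comparing the number of tetrahedra with the genera of three surfaces, following [7]. They rely on normal surfaces, efficient triangulations, and an analysis of low degree edges and layered solid tori. To pass from triangulations to spines one again needs Matveev's theorem.

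The proof given here follows the outline of [5], but uses only homology mod 2, regular neighborhoods, and a Morse function on a surface. The new ingredient is Theorem 2 in Section 3. It compares genera with vertices for an *arbitrary* almost simple polyhedron, so no minimality is involved. The price is an additive constant, which a cyclic covering removes in Section 4. Section 2 bounds the genera from below, and Section 1 fixes the terminology. No result from the references is used in the proofs.

## 1. Definitions

Let $K$ be the complete graph on four points. Polyhedra are compact, and surfaces are embedded but may be disconnected or non-orientable. Homology groups, intersection numbers and Betti numbers $b_i$ are taken mod 2, unless stated otherwise.

**Definition 1.** A 2-dimensional polyhedron $P$ is *almost simple* if all its links embed in $K$. Its *vertices* are the points with link $K$. It is *simple* if each link is a circle, a theta graph, or $K$. In that case the points of the last two kinds form the *singular graph* $SP$, which consists of the vertices and of *triple lines*, each with three *wings*.

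**Definition 2.** A *spine* of a compact 3-manifold is a polyhedron in its interior onto which it collapses; a closed manifold is punctured first. The *complexity* $c$ is the least number of vertices of an almost simple spine.

Put
$$B=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad A=B^2=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\text{so that}\quad B^3=\begin{pmatrix}3&2\\2&1\end{pmatrix}\equiv I \pmod 2 .$$
Let $M_n=T^2\times[0,1]/(x,0)\sim(A^nx,1)$. Removing an open tube around the zero section leaves $N_n\subset M_n$.

## 2. Torus bundles over $S^1$: a lower bound for genus

Counting cross-caps by changes of slope is an idea going back to Bredon and Wood [2]. Exact minimal genera in torus bundles are found in [3]; the following estimate is enough for us.

**Theorem 1.** *If a closed surface $\Sigma\subset M_n$ meets a fiber in a nonzero class of $H_1(T^2)$, then $b_1(\Sigma)\ge 2n/3$.*

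*Proof.* Isotope $\Sigma$ so that its projection to $S^1$ is a Morse function with distinct critical values, none equal to $0$. Every regular level $t$ contains essential circles of $T^2$. They are parallel, so they define a primitive vector $s(t)\in\mathbb Z^2$ up to sign, the *slope*. We have $s(1)=\pm A^ns(0)$.

The slope can change only at a saddle, and only if the essential circles on both sides come from the figure eight component $E$ of the critical level. If the two loops of $E$ merely touch in $T^2$, a neighborhood of $E$ in $T^2$ is a pair of pants, and the slope is preserved. So the loops cross, and their integral classes $a,b$ satisfy $\det(a,b)=\pm1$. The two smoothings of $E$ are then single circles with slopes $a+b$ and $a-b$. Hence the old and new slopes satisfy $|\det(s,s')|=2$.

In this case a neighborhood of $E$ in $\Sigma$ has two boundary circles and Euler characteristic $-1$, so it contains a one-sided curve. Disjoint one-sided curves are independent in $H_1(\Sigma)$, since their intersection matrix is the identity. Thus the slope changes at most $b_1(\Sigma)$ times.

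For $0\ne s\in\mathbb Z^2$, let $h(s)$ be the least integer $j$ such that the two coordinates of $B^js$ have positive product. It exists because the expanding eigenline of $B$ has positive irrational slope and the contracting one has negative irrational slope. Clearly $h(A^ns)=h(s)-2n$.

If $j=h(s)$, then $\pm B^{j+3}s$ has both coordinates at least $3$. Its determinant with any nonzero integer vector $(x,y)$ with $xy\le0$ is therefore at least $3$ in absolute value. So $|\det(s,s')|=2$ implies $h(s')\le h(s)+3$, and symmetrically. Each change of slope thus alters $h$ by at most $3$, and $2n\le 3b_1(\Sigma)$. ∎

## 3. Almost simple polyhedra: an upper bound for genus

The local types in Step 2 below are dual to the types of tetrahedra in [7]. Compressions are used to improve such counts, for minimal triangulations, in [6, 9].

**Theorem 2.** *Let $P$ be an almost simple polyhedron with $v$ vertices in the interior of an orientable 3-manifold $M$. Suppose that $b_1(P)\le3$ and $b_2(P)=2$. Then the three nonzero elements of $H_2(P)$ are homologous in $M$ to closed surfaces $\Sigma_1,\Sigma_2,\Sigma_3$ with*
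$$b_1(\Sigma_1)+b_1(\Sigma_2)+b_1(\Sigma_3)\le v+15 .$$

*Proof.* **Step 1: three surfaces.** Triangulate $P$ and collapse triangles from free edges as long as possible. Then delete the edges lying in no triangle, and after that the components with $H_2=0$. This preserves $H_2$ and increases neither $b_1$ nor $v$. Every link is now a subgraph of $K$ with all degrees at least $2$. So we may assume that $P$ is simple, and $\chi(P)\ge1-3+2=0$.

Let $S_1,S_2,S_3$ be the nonzero 2-cycles of $P$. A nonzero 1-cycle of $K$ is a circle, so each $S_i$ is a closed surface. Their union $Q$ is a simple polyhedron meeting every component of $P$. Let $q$ be its number of vertices.

Since $S_1+S_2+S_3=0$, every triangle of $Q$ lies in exactly two of the surfaces. Along a triple line of $Q$, each pair of wings therefore lies in exactly one of them. In particular, the 4-valent graph $SQ$ lies in all three. Counting simplices gives
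$$\sum\chi(S_i)=2\chi(Q)+\chi(SQ)=2\chi(Q)-q. \tag{1}$$

**Step 2: the rest of $P$.** Cut $P$ open along $Q$. The components of $P\setminus Q$ become compact *patches* $Y$, each attached to $Q$ along a nonempty graph $\partial Y$. Away from the vertices of $P$, a patch is attached as a third wing to the nonsingular part of $Q$. At a vertex of $P$ lying on $Q$ there are four possibilities.

| Link in $Q$ | Rest of $K$ | Local picture |
|---|---|---|
| $K$ | nothing | a vertex of $Q$ |
| triangle | tripod | a trivalent point of some $\partial Y$ |
| $K$ minus an edge | one edge | a *corner*: some $\partial Y$ passes from one wing of a triple line of $Q$ to another |
| quadrilateral | two diagonals | a *crossing*: two sheets of patches are attached to opposite sides of $Q$ along crossing lines |

Call corners and crossings *marked points*. If there are $t$ trivalent points and $w$ marked points, then $q+t+w\le v$. Patches meet themselves or each other only at crossings.

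The graphs $\partial Y$ have only points of degree $2$ and $3$, so their total Euler characteristic is $-t/2$. All 2-cycles of $P$ lie in $Q$, so $H_2(Y)=0$ and $\chi(Y)\le1$. Call $Y$ a *cap* if $\chi(Y)=1$, and let $p$ be the number of caps. Then
$$0\le\chi(P)=\chi(Q)+\sum_Y\bigl(\chi(Y)-\chi(\partial Y)\bigr)\le\chi(Q)+p+t/2 .$$
Together with (1), this gives
$$\sum\chi(S_i)\ge-q-t-2p. \tag{2}$$
It remains to compensate for the term $2p$. Each cap will either be charged to two marked points or be used to compress a surface.

**Step 3: discarding caps.** Consider first the caps that cross themselves. Group them into *clusters*, the connected components of their union in $P$. A cluster of $m$ caps contains at least $m$ self-crossings and at least $m-1$ crossings between different caps. So it contains at least $2m-1$ marked points. Call it *deficient* if it contains exactly $2m-1$.

We claim that at most three clusters are deficient. A deficient cluster $C$ has no corners and contains both sheets at each of its crossings. Hence $C$ has a neighborhood $W=C\cup D$ in $P$, where $D$ is a compact subsurface of $Q\setminus SQ$ and the frontier of $W$ is $\partial D$. Take these neighborhoods pairwise disjoint.

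Each circle of $\partial D$ has an annular neighborhood in $Q$. As $M$ is orientable, the circle can be pushed off $Q$, so it has intersection number $0$ with every $S_i$. On the other hand, join the two sheets at a self-crossing by a path inside their cap. This gives a loop $\lambda_C\subset C$ that passes through $Q$ exactly once, so it has intersection number $1$ with some $S_i$. Thus $\lambda_C$ is not homologous to any cycle in $\partial D$.

If a nonempty sum of the loops $\lambda_C$ bounded a chain in $P$, the part of that chain lying in one of the corresponding sets $W$ would be such a homology. So the loops are independent in $H_1(P)$, and the claim follows from $b_1(P)\le3$.

Discard all self-crossing caps and erase the marks on them. Then, as long as some cap still carries two or more marks, discard it and erase its marks. If $k$ caps remain, the claim gives
$$2(p-k)\le w+3. \tag{3}$$
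Each remaining cap is embedded and carries at most one mark. The marks at its corners and at its crossings with other remaining caps have not been erased.

**Step 4: compressing.** Assign each remaining cap $Y$ to one of the surfaces $S_i$, as follows.

- If $Y$ has a corner, choose the surface containing both wings along which $\partial Y$ runs there.
- If two remaining caps cross each other, assign them to the two surfaces through that crossing, one to each.
- Otherwise, choose any surface that $Y$ meets.

The caps assigned to a given $S_i$ are disjoint. Every component of $Q\setminus SQ$ either lies in $S_i$ or misses it. So for each of these caps, $G=Y\cap S_i$ is a nonempty union of components of $\partial Y$. In particular, $\chi(G)\le0$.

Near each point of $G$, the cap lies on one side of $S_i$. Let $R$ be a thin regular neighborhood of $Y$ in $M$ cut open along $S_i$. It embeds in $M$ and meets $S_i$ in a regular neighborhood $U\subset\partial R$ of $G$. Replace $U$ by the rest of $\partial R$. The result is a closed surface homologous to $S_i$, and the Euler characteristic increases by
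$$\chi(\partial R)-2\chi(U)=2\chi(Y)-2\chi(G)\ge2 .$$
Doing this for all $k$ caps gives surfaces $\Sigma_1,\Sigma_2,\Sigma_3$. By (2) and (3),
$$\sum\chi(\Sigma_i)\ge-q-t-2(p-k)\ge-v-3 .$$

Finally, $\Sigma_i$ has at most two components. Indeed, let $Z$ be the union of $S_i$ and the neighborhoods $R$ attached to it. It deformation retracts onto a subpolyhedron of $P$, so $b_2(Z)\le2$. A nonzero 2-cycle that bounds in $Z$ is a sum of surfaces $\partial R$. It therefore contains some $U$, which $\Sigma_i$ does not. So the components of $\Sigma_i$ are independent in $H_2(Z)$.

Hence $b_1(\Sigma_i)\le4-\chi(\Sigma_i)$, and summing over $i$ proves the theorem. ∎

## 4. Punctured torus bundles: exact values

The spine used for the upper bound is the familiar one, dual to the monodromy triangulation of [4].

**Theorem 3.** *For every $n\ge1$, $c(N_n)=2n$.*

*Proof.* Put $e_j=B^j(1,0)^T$, so that $e_{j+2}=e_{j+1}+e_j$. The arcs of slopes $e_j,e_{j+1},e_{j+2}$ cut the punctured torus into two triangles. The dual theta graph $\theta_j$ is a spine of the punctured torus.

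The vectors $e_j=e_{j+2}-e_{j+1}$ and $e_{j+3}=e_{j+2}+e_{j+1}$ are the diagonals of a parallelogram. So $\theta_j$ turns into $\theta_{j+1}$ by a flip, in which one edge shrinks to a point and expands the other way. Move the graph through the fibers from $\theta_0$ to $\theta_{2n}=A^n\theta_0$. It sweeps out a simple spine of $N_n$ with one vertex for each flip. Thus $c(N_n)\le2n$.

Conversely, take any almost simple spine of $N_n$, with $v$ vertices. Its preimage $P$ under the cyclic covering $N_{18n}\to N_n$ is an almost simple spine with $18v$ vertices. Since $A^{18n}\equiv I\pmod2$, the Wang sequence shows that $b_1(P)=3$ and that intersection with a fiber is an isomorphism
$$H_2(P)=H_2(N_{18n})\to H_1(T^2).$$
So Theorem 2 applies to $P$. Theorem 1 applies to each of the three resulting surfaces in $N_{18n}\subset M_{18n}$, giving $b_1(\Sigma_i)\ge12n$. Therefore
$$36n\le18v+15 .$$
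Since $v$ is an integer, $v\ge2n$. ∎

**Remarks.** 1. The same argument gives $c(M_n)\ge2n$, whereas [1] obtains $c(M_n)>1.19n$. The preimage $P\subset M_{18n}$ of an almost simple spine of $M_n$ has a complement consisting of open balls. So $b_1(P)=3$, and $H_2(P)\to H_1(T^2)$ is onto. While this map has a kernel, delete an open triangle from a nonzero cycle in the kernel. This changes neither $b_1(P)$ nor the image of the map, and it creates no vertices. When the kernel is gone, Theorems 1 and 2 apply as above. For closed manifolds, sharper additive constants come from the theory of minimal triangulations [6, 9]. The equality $c(M_n)=2n+5$ conjectured in [1] is not proved here.

2. The constant $15$ is not meant to be sharp. Any constant would do, with a covering of larger degree. This freedom is what allows Step 3 to set the deficient clusters aside after merely bounding their number.
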